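\documentclass[12pt,a4paper]{article}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{setting}[equation]{Setting}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\br}{br}
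\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Secant varieties, catalecticant minors,\\ and the growth of ranks of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class is a collection of forms of a fixed degree $d$, in arbitrarily many
variables, which is stable under linear substitutions.
Every class defines a notion of rank; Waring rank, Chow rank, slice rank and
strength all arise in this way.
In characteristic zero we determine the order of growth of every such rank on
every class.
The maximal rank and the maximal border rank in $n$ variables both lie between
two constant multiples of $n^{\delta}$, where $\delta$ is an integer given by a
bin packing problem for partitions of $d$.
As an application we measure how much catalecticant minors miss.
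If a class lies in cactus varieties of order $n^a$ and in secant varieties of
order $n^b$, with optimal exponents, then $a\leqslant b\leqslant 2a$, and all
such pairs of integers occur.
We also bound the rank of a single form in terms of its restrictions to a fixed
number of variables, and we transfer the growth law to tensors.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}\\
secant variety, cactus variety, catalecticant minors, Waring rank, border rank,
reducible forms, strength, GL-variety.
}

\tableofcontents

\section{Introduction}\label{sec_intro}

The base field $\kk$ is algebraically closed of characteristic zero, and $d$ is
a fixed positive integer.

Let $V_n$ be a vector space with basis $x_1,\dotsc,x_n$, so that $S^dV_n$ is
the space of forms of degree $d$ in $n$ variables.
A linear map $\varphi\colon V_n\to V_m$ acts on forms by substitution, and we
call $\varphi(F)$ a \emph{restriction of $F$ to $m$ variables}.
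A \emph{class} is a sequence $X=(X_n)_{n\geqslant1}$ of subsets
$X_n\subset S^dV_n$, containing at least one non-zero form, such that
\[
  \varphi(X_n)\subset X_m \quad\text{for every linear map }
  \varphi\colon V_n\to V_m .
\]
The sets $X_n$ need not be closed or constructible.
If they are closed, then $X$ is a GL-variety in the sense of \cite{BDES}.
The cones over Veronese varieties form a class, and so do the cones over their
$r$-th secant or cactus varieties.
Any set of non-zero forms generates a class by taking restrictions.

For $Z\subset S^dV_n$ let $\Sigma_r(Z)$ be the set of sums of $r$ elements of
$Z$, and let $\sigma_r(Z)$ be its Zariski closure.
The \emph{$X$-rank} $\rr_X(F)$ and the \emph{$X$-border rank} $\br_X(F)$ of
$F\in S^dV_n$ are the least $r$ such that $F\in\Sigma_r(X_n)$, respectively
$F\in\sigma_r(X_n)$.
For a second class $Y$ we put
\[
  \rr_X(Y_n):=\max_{F\in Y_n}\rr_X(F),\qquad
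  \br_X(Y_n):=\max_{F\in Y_n}\br_X(F).
\]
The $d$-th powers of linear forms give the Waring rank, the products of linear
forms give the Chow rank, the forms with a linear factor give the slice rank,
and the reducible forms give the strength.

Earlier work provides the following information about these numbers.
\begin{itemize}
\item If $Y$ consists of all forms, then a dimension count gives a lower bound.
  The maximal border Waring rank is determined in \cite{AlHi}, and the maximal
  rank is at most twice as large \cite{BT}.
  Other choices of $X$ are studied in \cite{FOS,CGG,BBOV}.
\item Much is known about when the numbers stay bounded as $n\to\infty$.
  Strength is bounded on every closed class other than the class of all forms
  \cite{BDE,KZ}.
  For functorial notions of rank, bounded border rank implies bounded rank
  \cite{BDESunif}.
\item Catalecticant minors give lower bounds on the Waring rank.
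  For $d\geqslant 2r$ the minors of size $r+1$ of the middle catalecticant
  define the $r$-th cactus variety rather than the secant variety \cite{BB}.
  Buczy\'nski and Keneshlou \cite{BK} prove the scheme-theoretic version of this
  statement away from the locus of smaller rank.
\item No linear rank method bounds the border Waring rank by more than the
  cactus rank, which is $O(n^{\lfloor d/2\rfloor})$; see \cite{BR,EGOW,Buc}.
  The methods of \cite{GMR,DM,Lov} pass barriers of this kind, but they do not
  change the order of growth.
\end{itemize}

These tools leave large gaps even in simple cases.
For a product of $k$ general cubics, the dimension count bounds the Waring rank
from below by a multiple of $n^2$, the catalecticants by a multiple of $n^k$,
and the obvious decomposition has length of order $n^{2k}$.
In this article we find the exact order of growth for all pairs $X$, $Y$.

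\subsection{Growth of ranks and packing of partitions}

For a partition $e=(e_1,\dotsc,e_k)$ of $d$, let $\Pi^e$ be the class of
\emph{products of type $e$}:
\[
  \Pi^e_n:=\{f_1\dotsm f_k \mid f_i\in S^{e_i}V_n\}.
\]
We say that $e$ is a \emph{type of the class $X$} if $\rr_X(\Pi^e_n)$ is bounded
independently of $n$.
The finite set of types of $X$ is denoted $\cT(X)$.

Let $\mu=(\mu_1,\dotsc,\mu_q)$ be another partition of $d$.
Think of the $e_i$ as sizes of items and of the $\mu_l$ as capacities of bins,
and write $e(I):=\sum_{i\in I}e_i$ and $[k]:=\{1,\dotsc,k\}$.
The \emph{overflow} of $e$ in $\mu$ is the least total amount by which the bins
are overfilled when all items are put into them:
\begin{equation}\label{equ_overflow}
  \delta(e,\mu):=\min_{\pi\colon[k]\to[q]}\ \sum_{l=1}^{q}
     \max\bigl(e(\pi^{-1}(l))-\mu_l,\,0\bigr).
\end{equation}
It is zero exactly when $e$ refines $\mu$.

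\begin{theorem}\label{thm_growth}
Let $X$ and $Y$ be classes of forms of degree $d$.
\begin{enumerate}
\item\label{item_growth}
  There are positive constants $c_X$ and $C_Y$, depending only on $X$ and only
  on $Y$ respectively, such that for all $n\geqslant1$
  \[
    c_X\, n^{\delta}\leqslant\br_X(Y_n)\leqslant\rr_X(Y_n)\leqslant C_Y\, n^{\delta},
    \qquad\text{where }\
    \delta=\max_{e\in\cT(Y)}\ \min_{\mu\in\cT(X)}\ \delta(e,\mu).
  \]
\item\label{item_classification}
  The $X$-rank is bounded on $Y$ if and only if $\cT(Y)\subset\cT(X)$.
  The sets of the form $\cT(X)$ are precisely the non-empty sets of partitions
  of $d$ that are closed under refinement.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec_growth}.
It rests on Proposition~\ref{prop_class_into_products} and
Theorem~\ref{thm_products}.
We point out three features of the statement.
\begin{itemize}
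\item The exponent is always an integer, and no logarithmic factors occur.
  Moreover, maximal rank and maximal border rank have the same order of growth.
\item Refining $e$ cannot increase $\delta(e,\mu)$, and refining $\mu$ cannot
  decrease it. Hence only the coarsest types of $X$ and $Y$ matter.
\item A general form with $k$ factors of prescribed degrees has Waring rank and
  border Waring rank of order $n^{d-k}$.
  For $k$ cubics this is $n^{2k}$, whereas cactus varieties of order
  $n^{\lfloor 3k/2\rfloor}$ already fill the whole space.
  Further cases are listed in Example~\ref{ex_table}.
\end{itemize}

\subsection{Catalecticant minors, cactus varieties and secant varieties}

As in \cite{BK}, let $\Upsilon^{i,d-i}(F)\colon S^iV_n^*\to S^{d-i}V_n$ be the
catalecticant of $F$, which sends a differential operator $\Theta$ to the
derivative $\Theta\hook F$.
The \emph{cactus rank} of $F$ is the least length of a finite scheme
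$R\subset\PP V_n$ such that $F$ lies in the linear span of $\nu_d(R)$.
The \emph{border cactus rank} is the least $r$ such that $F$ lies in the closure
of the forms of cactus rank at most $r$, that is, in the cone over the $r$-th
cactus variety.
We write $u_n\asymp v_n$ if $u_n/v_n$ lies between two positive constants.

\begin{theorem}\label{thm_cactus}
For a class $Y$ define
\[
  a:=\max_{e\in\cT(Y)}\sum_j\Bigl\lfloor \frac{e_j}{2}\Bigr\rfloor,
  \qquad
  b:=\max_{e\in\cT(Y)}\sum_j(e_j-1).
\]
Taking all maxima over $F\in Y_n$, the following hold.
\begin{enumerate}
\item\label{item_catalecticant}
  $\max\rk\Upsilon^{i,d-i}(F)\asymp n^{\min(i,\,d-i,\,a)}$ for
  $0\leqslant i\leqslant d$.
\item\label{item_cactus}
  The maximal cactus rank and border cactus rank are $\asymp n^a$.
\item\label{item_Waring}
  The maximal Waring rank and border Waring rank are $\asymp n^b$.
\item\label{item_quadratic}
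  We have $a\leqslant b\leqslant 2a$.
  The equality $a=b$ holds if and only if some type of $Y$ with the least number
  of parts has all parts at most $2$.
  Every pair of non-negative integers with $a\leqslant b\leqslant 2a$ and
  $a+b\leqslant d$ occurs.
\end{enumerate}
\end{theorem}

Thus on any class the maximal Waring rank is at most a constant times the square
of the maximal catalecticant rank, and the exponent $2$ cannot be lowered.

\subsection{Restrictions to few variables}

Theorem~\ref{thm_growth} has a counterpart for a single form.
It says that the order of the rank can be tested in a fixed number of variables,
and that a small saving there forces the saving of a full factor $n$.

\begin{theorem}\label{thm_gap}
For every $m\geqslant1$ there is a constant $C(d,m)$ with the following property.
Let $X$ be a class, let $c_X$ be the constant constructed for
Theorem~\ref{thm_growth}, and let $h\geqslant0$ be an integer.
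If every restriction of $F\in S^dV_n$ to $m$ variables has $X$-border rank less
than $c_X\,m^{h+1}$, then
\[
  \rr_X(F)\leqslant C(d,m)\,n^{h}.
\]
\end{theorem}

The results have the following limits.
The degree is fixed, the leading coefficients are not determined, and we give no
estimate of the constants attached to an arbitrary class.
The lower bounds are attained by general members of families, and the proof does
not write down equations of secant varieties.
All statements concern the underlying sets, not the scheme structures
of~\cite{BK}.

\subsection{Overview}

Section~\ref{sec_classes} replaces an arbitrary class by a union of classes of
products.
It adapts known techniques: the regularisation of Ananyan and Hochster
\cite{AnHo} and the universality of forms of high strength due to Kazhdan and
Ziegler \cite{KZ}; see also \cite{BDDE}.
For closed classes its outcome is close to the parametrisation theorems of
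\cite{BDES}.

Sections~\ref{sec_families} and \ref{sec_products} contain the main step, a lower
bound for decompositions of general products.
We differentiate a decomposition once with respect to the coefficients of each
factor, and we count the span of the derivatives.
Differentiating decompositions is the idea of Terracini's lemma, whose higher
order versions appear in \cite{BBCF}.
Expanding a decomposition in its parameters is also used, for a different
purpose, in \cite{GMOW}.
Our count follows the partial derivative method of \cite{NW} and the imbalance
estimate of \cite{LST}, with the parameters on one side and the variables on the
other.
The resulting bound meets the elementary upper bound for every pair of
partitions.

Section~\ref{sec_growth} deduces the three theorems above and a version for
tensors.

\section{Classes, strength and products of forms}\label{sec_classes}

The aim of this section is to decompose the members of a class into boundedly
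many products, using only types of products that the class can itself reproduce.
In \S\ref{sec_universal} we express a form through a few forms that can be
specialised at will.
In \S\ref{sec_into_products} we extract the products.

We shall use some elementary facts without comment.
Let $X$ be a class.
Scalar substitutions show that $X_n$ contains $0$ and is stable under
multiplication by scalars.
A non-zero form has a non-zero restriction to one variable, so $X_n$ contains all
$d$-th powers of linear forms, and all $X$-ranks are finite.
Finally, $Z\subset\sigma_r(Z')$ implies $\sigma_s(Z)\subset\sigma_{rs}(Z')$.
For a non-empty set $\cM$ of partitions of $d$ we write
\[
  \Pi^{\cM}_n:=\bigcup_{\mu\in\cM}\Pi^{\mu}_n,\qquad
  \delta(e,\cM):=\min_{\mu\in\cM}\delta(e,\mu).
\]

\subsection{Universal tuples of forms}\label{sec_universal}

The \emph{strength} of a form of positive degree is the least number of products
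of two forms of positive degrees that add up to it.
It is $0$ for the zero form and $\infty$ for a non-zero linear form, and it does
not increase under linear substitutions.
The \emph{collective strength} of a tuple of forms is the least strength of a
linear combination, with not all coefficients zero, of members of equal degree.
We need the following result.

\begin{theorem}[{\cite[Thm~A]{AnHo}}]\label{thm_AH}
For all $d$ and $q$ there is an integer $N(d,q)$ such that every tuple of at most
$q$ forms of degrees between $1$ and $d$, in any number of variables, with
collective strength greater than $N(d,q)$, is a regular sequence.
\end{theorem}

\begin{definition}
A tuple of forms $f_i\in S^{d_i}V_n$, $i=1,\dotsc,s$, is \emph{$m$-universal} if
for every choice of $g_i\in S^{d_i}V_m$ there is a linear map
$\varphi\colon V_n\to V_m$ with $\varphi(f_i)=g_i$ for all $i$.
\end{definition}

The next lemma is a case of the universality theorem of \cite{KZ}.
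In characteristic zero it follows quickly from Theorem~\ref{thm_AH}.

\begin{lemma}\label{lem_universal}
A tuple $f_1,\dotsc,f_s$ of forms of degrees between $1$ and $d$ with collective
strength greater than $N(d,sm^d)$ is $m$-universal.
\end{lemma}

\begin{proof}
View $f_i$ as a polynomial function on $V_n^*$, and a linear map $V_n\to V_m$ as
a tuple $(v_1,\dotsc,v_m)$ of elements of $V_n^*$.
The corresponding restriction of $f_i$ is
\[
  f_i(x_1v_1+\dotsb+x_mv_m)=\sum_{|\alpha|=d_i}
     f_{i,\alpha}(v_1,\dotsc,v_m)\,x^{\alpha}.
\]
Here $f_{i,\alpha}$ is a form of degree $d_i$ in $nm$ variables, and the number
$q$ of these forms is at most $sm^d$.
We must show that the map $\AAA^{nm}\to\AAA^{q}$ which they define is surjective.

Consider a non-trivial combination $\sum c_{i,\alpha}f_{i,\alpha}$ of forms of
one degree $j$.
The substitution $v_1=\lambda_1v,\dotsc,v_m=\lambda_mv$ turns it into
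\[
  \sum_{i:\,d_i=j}\Bigl(\sum_{\alpha}c_{i,\alpha}\tbinom{j}{\alpha}
     \lambda^{\alpha}\Bigr)f_i(v).
\]
For general $\lambda\in\kk^m$ this is a non-trivial combination of the $f_i$.
Hence the collective strength of the $f_{i,\alpha}$ is at least that of the
$f_i$, and by Theorem~\ref{thm_AH} they form a regular sequence.

Now fix scalars $\gamma_{i,\alpha}$ and add a variable $u$.
The equations $f_{i,\alpha}=\gamma_{i,\alpha}u^{d_i}$ define a cone of dimension
at least $nm+1-q$, whose intersection with $\{u=0\}$ has dimension $nm-q$.
So the cone contains a point with $u=1$.
\end{proof}

\begin{lemma}[Regularisation]\label{lem_regularisation}
For every $m$ there is an integer $M=M(d,m)$ such that every non-zero
$F\in S^dV_n$ can be written as $F=G(f_1,\dotsc,f_s)$, where
\begin{itemize}
\item $s\leqslant M$ and $f_1,\dotsc,f_s$ is an $m$-universal tuple of forms of
  degrees $d_i\in[d]$, and
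\item $G\in\kk[y_1,\dotsc,y_s]$ is homogeneous of degree $d$ for the weights
  $\deg y_i=d_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We modify a tuple of forms, keeping $F$ in the subalgebra that it generates, and
we start with the tuple $(F)$.
Suppose the current tuple has $s$ members and collective strength at most
$N:=N(d,sm^d)$.
Then a non-trivial combination of its members of some degree $j$ is a sum of at
most $N$ products.
Remove one member occurring in this combination with a non-zero coefficient, and
add the factors of the products.
There are at most $2N$ of them, all of degree less than $j$, and the generated
subalgebra does not shrink.

Record the numbers $(s_d,\dotsc,s_1)$ of members of each degree.
Every step makes this vector lexicographically smaller, and a given vector has
only finitely many possible successors.
By K\"onig's lemma only finitely many vectors can be reached from
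$(1,0,\dotsc,0)$, and this finite set depends only on $d$ and $m$.
So the process stops at a tuple of bounded size, which is $m$-universal by
Lemma~\ref{lem_universal}.
Write $F$ as a polynomial in this tuple and keep the terms of weighted
degree~$d$.
\end{proof}

\subsection{Decomposition into products}\label{sec_into_products}

From now on we put $\kappa:=(d+1)^d$.

\begin{proposition}\label{prop_form_into_products}
For every $m$ there is an integer $A(d,m)$ with the following property.
For every non-zero $F\in S^dV_n$ there is a set $\cM$ of partitions of $d$ such
that
\begin{enumerate}
\item\label{item_F_is_sum}
  $F\in\Sigma_{A(d,m)}(\Pi^{\cM}_n)$, and
\item\label{item_products_from_F}
  every element of $\Pi^{\cM}_m$ is a sum of $\kappa$ restrictions of $F$ to $m$
  variables.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F=G(f_1,\dotsc,f_s)$ as in Lemma~\ref{lem_regularisation}.
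Let $\cM$ consist of the partitions $(d_{i_1},\dotsc,d_{i_k})$, where
$y_{i_1}\dotsm y_{i_k}$ runs over the monomials of $G$; indices may repeat.
There are at most $A(d,m):=(M+1)^d$ such monomials, which
gives~\ref{item_F_is_sum}.

Fix one of the monomials, and take any forms $h_j\in S^{d_{i_j}}V_m$ for
$j\in[k]$.
For $t\in\kk^k$ define
\[
  g_i(t):=\sum_{j:\,i_j=i}t_jh_j,\qquad
  P(t):=G\bigl(g_1(t),\dotsc,g_s(t)\bigr).
\]
By universality, every value $P(t)$ is a restriction of $F$.
The polynomial $P$ has degree at most $d$ in $t$.
Only the chosen monomial of $G$ contributes to its coefficient of
$t_1\dotsm t_k$.
That coefficient is $h_1\dotsm h_k$ times the coefficient of the monomial and the
factorials of its exponents, and this scalar is non-zero.
The same coefficient equals
\[
  \frac{1}{(d+1)^k}\sum_{t_1^{d+1}=\dotsb=t_k^{d+1}=1}\frac{P(t)}{t_1\dotsm t_k}.
\]
A scalar multiple of a restriction of $F$ is again a restriction of $F$, and
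$(d+1)^k\leqslant\kappa$.
This proves~\ref{item_products_from_F}.
\end{proof}

For a class $X$ define
\[
  \cT_m(X):=\{e\mid \Pi^e_m\subset\Sigma_{\kappa}(X_m)\},\qquad
  \cT_{\infty}(X):=\bigcap_{m\geqslant1}\cT_m(X).
\]
Clearly $\cT_\infty(X)\subset\cT(X)$.
We shall see in Lemma~\ref{lem_types} that the two sets are equal.

\begin{proposition}\label{prop_class_into_products}
For every class $X$ the set $\cT_{\infty}(X)$ is non-empty, and there is an
integer $A_X$ such that for all $n$
\[
  X_n\subset\Sigma_{A_X}\bigl(\Pi_n^{\cT_\infty(X)}\bigr)
  \qquad\text{and}\qquad
  \Pi_n^{\cT_\infty(X)}\subset\Sigma_{\kappa}(X_n).
\]
\end{proposition}

\begin{proof}
The second inclusion holds by definition.
Setting the last variable to zero shows that $\cT_{m+1}(X)\subset\cT_m(X)$.
These sets are finite, so $\cT_m(X)=\cT_\infty(X)$ for some $m$.
Apply Proposition~\ref{prop_form_into_products} with this $m$ to a non-zero
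$F\in X_n$.
The restrictions of $F$ lie in $X_m$, so the resulting set $\cM$ is contained in
$\cT_m(X)$.
Hence $\cT_\infty(X)$ is non-empty, and the first inclusion holds with
$A_X:=A(d,m)$.
\end{proof}

\section{Families of decompositions and their derivatives}\label{sec_families}

Suppose that every member of a family of forms lies in a secant variety.
The family may lie in the singular locus, and its members may have no exact
decomposition of the given length.
In \S\ref{sec_lifting} we choose an approximate decomposition of the generic
member, and in \S\ref{sec_derivatives} we differentiate it.

The derivatives that we use are the socle coefficients of a family over the
finite Gorenstein algebra $\kk[t_1,\dotsc,t_k]/(t_1^2,\dotsc,t_k^2)$.
In this sense we compute a linear span over a non-reduced base, as in \cite{BK}.
The language of derivations is shorter for our purpose.

\subsection{Lifting the generic member of a family}\label{sec_lifting}

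The following is the usual algebraic description of a closure, applied over a
function field; compare \cite[Ch.~20]{BCS}.

\begin{lemma}\label{lem_lifting}
Let $W$ be a finite dimensional vector space, and let $\Psi\colon\AAA^u\to W$ and
$\Phi\colon\AAA^v\to W$ be polynomial maps.
Assume that the image of $\Phi$ lies in the closure of the image of $\Psi$.
Let $L$ be an algebraic closure of $\kk(\tau_1,\dotsc,\tau_v)$.
Then there is $g\in L((\eps))^u$ such that
\[
  \Psi(g)-\Phi(\tau)\in\eps L[[\eps]]\otimes_{\kk}W .
\]
\end{lemma}

\begin{proof}
The ideal of the closure of the image of $\Psi$ is the kernel of $\Psi^*$, and
its elements vanish at $y:=\Phi(\tau)$.
Kernels commute with field extensions, so $y$ lies in the closure $Z$ of
$\Psi(L^u)$ in $L\otimes_{\kk} W$.
If $y\in\Psi(L^u)$, then we may take $g\in L^u$.

Otherwise, recall that $Z$ is irreducible and that $\Psi(L^u)$ contains a dense
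open subset of $Z$.
Choose an irreducible curve $D\subset Z$ through $y$ that meets this open subset,
and an irreducible curve $D'\subset\AAA^u_L$ that dominates $D$.
The smooth projective model of $D'$ maps onto the projective closure of $D$.
Take a point of this model above $y$ and a local parameter $\eps$ there.
The Laurent expansions of the $u$ coordinate functions of $D'$ give the
required~$g$.
\end{proof}

\subsection{Spans of mixed derivatives}\label{sec_derivatives}

\begin{setting}\label{set_generic}
Fix $n$ and a partition $e=(e_1,\dotsc,e_k)$ of $d$.
For $i\in[k]$ let
\[
  f_i:=\sum_{|\alpha|=e_i}\tau_{i,\alpha}\,x^{\alpha}
\]
be the generic form of degree $e_i$ in $n$ variables, where all
$\tau_{i,\alpha}$ are independent indeterminates.
Let $L$ be an algebraic closure of $\kk(\tau)$, and let $E:=L((\eps))$.

Since the characteristic is zero, $\partial/\partial\tau_{i,\alpha}$ extends to a
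derivation of $L$.
Applying it to each coefficient of a Laurent series gives a $\kk$-linear
derivation $\partial_{i,\alpha}$ of $E$, which preserves $\eps L[[\eps]]$.
We extend it to $E[x_1,\dotsc,x_n]$ by $\partial_{i,\alpha}x_j=0$.
\end{setting}

\begin{definition}
Let $p$ be a form with coefficients in $E$, and let
$I=\{i_1<\dotsb<i_s\}\subset[k]$.
We denote by $\Der_I(p)$ the $E$-linear span of the forms
\[
  \partial_{i_1,\alpha_1}\dotsm\partial_{i_s,\alpha_s}\,p,
  \qquad |\alpha_1|=e_{i_1},\ \dotsc,\ |\alpha_s|=e_{i_s}.
\]
In particular $\Der_{\emptyset}(p)=E\cdot p$.
\end{definition}

These derivatives act on the parameters, so they preserve the degree in $x$.

\begin{lemma}\label{lem_Der}
In Setting~\ref{set_generic} the following hold for forms with coefficients
in~$E$.
\begin{enumerate}
\item\label{item_Der_dim}
  If $p$ has degree $j$, then $\dim_E\Der_I(p)\leqslant n^{\min(j,\,e(I))}$.
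\item\label{item_Der_sum}
  $\Der_I(p+p')\subset\Der_I(p)+\Der_I(p')$.
\item\label{item_Der_product}
  $\displaystyle\Der_{[k]}(g_1\dotsm g_q)\subset
     \sum_{\pi\colon[k]\to[q]}\Der_{\pi^{-1}(1)}(g_1)\dotsm\Der_{\pi^{-1}(q)}(g_q)$,
  where a product of vector spaces means the span of the products of their
  elements.
\item\label{item_Der_full}
  If $p-f_1\dotsm f_k\in\eps L[[\eps]]\otimes_{\kk}S^dV_n$, then
  $\Der_{[k]}(p)=E\otimes_{\kk}S^dV_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $n^j$ monomials of degree $j$.
Thus $\Der_I(p)$ lies in a space of dimension at most $n^j$, and it is spanned by
at most $\prod_{i\in I}n^{e_i}$ elements.
This is~\ref{item_Der_dim}.
Item~\ref{item_Der_sum} is the additivity of derivations.
Item~\ref{item_Der_product} is the Leibniz rule: the map $\pi$ records which
factor each of the $k$ derivations acts on, and their order is kept within each
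factor.

For~\ref{item_Der_full}, note that $f_i$ involves only the parameters
$\tau_{i,\alpha}$.
Therefore
\[
  \partial_{1,\alpha_1}\dotsm\partial_{k,\alpha_k}\,p
  \equiv x^{\alpha_1}\dotsm x^{\alpha_k}\pmod{\eps L[[\eps]]}.
\]
Every monomial of degree $d$ occurs on the right hand side.
Choose one derivative for each monomial.
Their matrix of coefficients is congruent to the identity modulo $\eps$, so it is
invertible.
\end{proof}

\begin{example}
For $k=1$, item~\ref{item_Der_full} says that the first derivatives of a
decomposition of the generic form span $S^dV_n$.
This is the dimension count behind Terracini's lemma.
For $e=(3,3)$ the family has only $O(n^3)$ parameters, yet its mixed second
derivatives span a space of dimension $\asymp n^6$.
A sixth power of a linear form contributes $O(n^2)$ to this span, so any
decomposition needs at least a multiple of $n^4$ powers.
\end{example}

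\section{Secant varieties of varieties of reducible forms}\label{sec_products}

We now decide, up to a factor depending only on $d$, when one variety of
reducible forms lies in a secant variety of another.
The upper bound is elementary.
For products of linear forms it is the estimate $n^{d-k}$ used by Raz \cite{Raz}.

\begin{theorem}\label{thm_products}
Let $e$ be a partition of $d$, let $\cM$ be a non-empty set of partitions of $d$,
and put $\delta:=\delta(e,\cM)$.
Then for all $n\geqslant1$:
\begin{enumerate}
\item\label{item_products_upper}
  $\Pi^e_n\subset\Sigma_{n^{\delta}}(\Pi^{\cM}_n)$;
\item\label{item_products_lower}
  if $\Pi^e_n\subset\sigma_r(\Pi^{\cM}_n)$, then
  $\displaystyle r\geqslant\frac{n^{\delta}}{d!\,d^d}$.
\end{enumerate}
\end{theorem}

Both parts use the same identity.
Let $\mu=(\mu_1,\dotsc,\mu_q)$ be a partition of $d$, let $\pi\colon[k]\to[q]$,
and put $I_l:=\pi^{-1}(l)$.
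Since $\sum_le(I_l)=d$, we have
\begin{equation}\label{equ_min_and_overflow}
  \sum_{l=1}^q\min\bigl(e(I_l),\mu_l\bigr)
   = d-\sum_{l=1}^q\max\bigl(e(I_l)-\mu_l,\,0\bigr).
\end{equation}

\subsection{Decompositions from packings}

\begin{proof}[Proof of Theorem~\ref{thm_products}\ref{item_products_upper}]
Choose $\mu\in\cM$ and $\pi$ for which the sum in \eqref{equ_overflow} equals
$\delta$.
Choose integers $0\leqslant a_i\leqslant e_i$ such that
\[
  \sum_{i\in I_l}a_i=\max\bigl(e(I_l)-\mu_l,\,0\bigr)\quad\text{for every }l .
\]
Then $\sum_ia_i=\delta$.
Given $f_i\in S^{e_i}V_n$, write $f_i=\sum_{|\alpha|=a_i}x^{\alpha}h_{i,\alpha}$
with $h_{i,\alpha}\in S^{e_i-a_i}V_n$.
Multiplying out expresses $f_1\dotsm f_k$ as a sum of at most $n^{\delta}$ terms
\[
  x^{\alpha_1}\dotsm x^{\alpha_k}\cdot H_1\dotsm H_q,
  \qquad H_l:=\prod_{i\in I_l}h_{i,\alpha_i}.
\]
The form $H_l$ has degree $\min(e(I_l),\mu_l)$.
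By \eqref{equ_min_and_overflow}, the non-negative numbers $\mu_l-\deg H_l$ add up
to $\delta$.
So the $\delta$ variables of the monomial in front can be distributed among the
$H_l$ to raise their degrees to $\mu_l$.
Hence each term lies in $\Pi^{\mu}_n$.
\end{proof}

\subsection{Packings from decompositions}

\begin{proof}[Proof of Theorem~\ref{thm_products}\ref{item_products_lower}]
The set $\sigma_r(\Pi^{\cM}_n)$ is the union of finitely many closed sets
\[
  \overline{\Pi_n^{\mu^{(1)}}+\dotsb+\Pi_n^{\mu^{(r)}}},
  \qquad \mu^{(1)},\dotsc,\mu^{(r)}\in\cM .
\]
As $\Pi^e_n$ is irreducible, it lies in one of them.
That set is the closure of the image of a polynomial map $\Psi$, whose arguments
are the coefficients of all factors of the $r$ products.
We use Setting~\ref{set_generic} and apply Lemma~\ref{lem_lifting} to $\Psi$ and
to $\Phi(\tau)=f_1\dotsm f_k$.
We obtain forms $p_1,\dotsc,p_r$, where $p_s$ is a product of type $\mu^{(s)}$ of
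forms with coefficients in $E$, such that
\[
  p_1+\dotsb+p_r-f_1\dotsm f_k\in\eps L[[\eps]]\otimes_{\kk}S^dV_n .
\]
By Lemma~\ref{lem_Der}\ref{item_Der_full} and~\ref{item_Der_sum},
\begin{equation}\label{equ_count}
  \frac{n^d}{d!}\leqslant\binom{n+d-1}{d}
  \leqslant\sum_{s=1}^r\dim_E\Der_{[k]}(p_s).
\end{equation}

Consider one summand $p_s=g_1\dotsm g_q$, of type $\mu\in\cM$.
For $\pi\colon[k]\to[q]$, Lemma~\ref{lem_Der}\ref{item_Der_dim} and
\eqref{equ_min_and_overflow} give
\[
  \dim_E\bigl(\Der_{I_1}(g_1)\dotsm\Der_{I_q}(g_q)\bigr)
  \leqslant\prod_{l=1}^q n^{\min(\mu_l,\,e(I_l))}
  \leqslant n^{d-\delta(e,\mu)}\leqslant n^{d-\delta}.
\]
There are $q^k\leqslant d^d$ maps $\pi$.
By Lemma~\ref{lem_Der}\ref{item_Der_product} we get
$\dim_E\Der_{[k]}(p_s)\leqslant d^d\,n^{d-\delta}$.
Substituting this into \eqref{equ_count} proves the claim.
\end{proof}

The factors $g_l$ may have poles in $\eps$ of any order.
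This does not affect the argument, because all dimensions are taken over the
field $E$.

\begin{example}
Let $e=(3,3)$ and $\mu=(4,1,1)$.
Putting both items in the first bin gives overflow $2$, and an item in a bin of
capacity $1$ also overflows by $2$.
Hence a product of two general cubics needs $\asymp n^2$ summands of the form
$g\,\ell\,\ell'$, with $g$ a quartic and $\ell,\ell'$ linear.
A dimension count gives nothing here, since a single summand has more parameters
than the whole family.
\end{example}

\section{Growth of ranks on arbitrary classes}\label{sec_growth}

We combine Proposition~\ref{prop_class_into_products} with
Theorem~\ref{thm_products}.
Theorems~\ref{thm_growth} and~\ref{thm_gap} are proved in
\S\ref{sec_exponents}, and Theorem~\ref{thm_cactus} in \S\ref{sec_catalecticants}.
Tensors are treated in \S\ref{sec_tensors}.

\subsection{Types determine the exponent}\label{sec_exponents}

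\begin{lemma}\label{lem_types}
If $\cM$ is a non-empty set of partitions of $d$, then $\cT(\Pi^{\cM})$ is the
set of refinements of elements of $\cM$.
For every class $X$ we have $\cT(X)=\cT_\infty(X)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_products}, a partition $e$ is a type of $\Pi^{\cM}$ if and
only if $\delta(e,\cM)=0$, that is, if and only if $e$ refines an element
of~$\cM$.

Let $e\in\cT(X)$.
By the first inclusion in Proposition~\ref{prop_class_into_products}, $e$ is a
type of $\Pi^{\cT_\infty(X)}$.
So $e$ refines some $\mu\in\cT_\infty(X)$.
Then $\Pi^e_n\subset\Pi^{\mu}_n\subset\Sigma_\kappa(X_n)$ for all $n$, and
$e\in\cT_\infty(X)$.
\end{proof}

With $A_X$ as in Proposition~\ref{prop_class_into_products}, define
\[
  c_X:=\frac{1}{\kappa\,A_X\,d!\,d^d}.
\]

\begin{lemma}\label{lem_rank_of_products}
For every class $X$, every partition $e$ of $d$ and every $n$,
\[
  \kappa\,c_X\,n^{\delta(e,\cT(X))}\leqslant\br_X(\Pi^e_n)
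  \leqslant\rr_X(\Pi^e_n)\leqslant\kappa\,n^{\delta(e,\cT(X))}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_types}, Proposition~\ref{prop_class_into_products} holds with
$\cT(X)$ in place of $\cT_\infty(X)$.
If $\Pi^e_n\subset\sigma_r(X_n)$, then its first inclusion gives
$\Pi^e_n\subset\sigma_{rA_X}(\Pi_n^{\cT(X)})$.
The lower bound now follows from
Theorem~\ref{thm_products}\ref{item_products_lower}.
The upper bound follows from its second inclusion and
Theorem~\ref{thm_products}\ref{item_products_upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_growth}]
Every $F\in Y_n$ is a sum of $A_Y$ products with types in $\cT(Y)$.
By Lemma~\ref{lem_rank_of_products}, each of them has $X$-rank at most
$\kappa n^{\delta}$.
So the upper bound in~\ref{item_growth} holds with $C_Y:=\kappa A_Y$.

For the lower bound choose $e\in\cT(Y)$ with $\delta(e,\cT(X))=\delta$.
We have $\Pi^e_n\subset\Sigma_\kappa(Y_n)$, and hence
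\[
  \kappa\,c_X\,n^{\delta}\leqslant\br_X(\Pi^e_n)\leqslant\kappa\,\br_X(Y_n).
\]

The set $\cT(X)$ is non-empty, and it is closed under refinement because
$\Pi^e\subset\Pi^\mu$ whenever $e$ refines $\mu$.
Therefore $\delta=0$ if and only if $\cT(Y)\subset\cT(X)$.
By Lemma~\ref{lem_types}, every non-empty $\cM$ closed under refinement equals
$\cT(\Pi^{\cM})$.
This proves~\ref{item_classification}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
We may assume $F\neq0$.
Let $\cM$ be given by Proposition~\ref{prop_form_into_products}, and let
$e\in\cM$.
Every element of $\Pi^e_m$ is a sum of $\kappa$ restrictions of $F$.
By Lemma~\ref{lem_rank_of_products} and the assumption,
\[
  \kappa\,c_X\,m^{\delta(e,\cT(X))}\leqslant\br_X(\Pi^e_m)<\kappa\,c_X\,m^{h+1}.
\]
Since the overflow is an integer, $\delta(e,\cT(X))\leqslant h$.
The same lemma, now in $n$ variables, gives
$\rr_X(\Pi^e_n)\leqslant\kappa n^h$.
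As $F$ is a sum of $A(d,m)$ products with types in $\cM$, we may take
$C(d,m):=\kappa A(d,m)$.
\end{proof}

\begin{example}\label{ex_table}
For $Y=\Pi^e$ with $e=(e_1,\dotsc,e_k)$, the exponents are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
members of $X$ & exponent $\delta$\\
\midrule
powers of linear forms, or products of linear forms & $d-k$\\
products of forms of degree at most $t$ & $\sum_i\max(e_i-t,0)$\\
products of $q\leqslant d$ forms of positive degree & $\max(q-k,0)$\\
forms with a factor of degree $t$ & $\min_{I\subset[k]}|e(I)-t|$\\
$q$-th powers of forms of degree $t$, where $d=qt$ & $\delta(e,(t,\dotsc,t))$\\
\bottomrule
\end{tabular}
\end{center}
For powers, polarisation writes $g_1\dotsm g_q$ as a sum of $2^q$ powers, so the
types are the refinements of $(t,\dotsc,t)$.
In the second row, an item of size $e_i>t$ overflows any bin by at least $e_i-t$.
In the third row, at least $q-k$ bins stay empty, and the total unused capacity
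equals the total overflow.
Both bounds are attained by splitting off parts of size $1$.
The first row is the case $t=1$ of the second and the last row, and the fourth
row is \eqref{equ_overflow} for two bins.
\end{example}

The first and third rows show that the Waring rank detects the number of factors.
For $q=2$ the next statement recovers the boundedness of strength on proper
closed classes of forms of Waring rank $o(n^{d-1})$, and for $q=d$ it says that
sublinear border rank on a class forces bounded rank.

\begin{corollary}\label{cor_factors}
For a class $Y$ and $1\leqslant q\leqslant d$ the following are equivalent:
\begin{enumerate}
\item the maximal border Waring rank on $Y_n$ is $o(n^{d-q+1})$;
\item the maximal Waring rank on $Y_n$ is $O(n^{d-q})$;
\item the members of $Y$ are sums of boundedly many products of $q$ forms of
  positive degree.
\end{enumerate}
\end{corollary}

\begin{proof}
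By Theorem~\ref{thm_growth} and Example~\ref{ex_table}, each condition says that
every type of $Y$ has at least $q$ parts.
\end{proof}

\subsection{Relation to catalecticant minors and cactus varieties}
\label{sec_catalecticants}

Let $\Diff(F)$ be the span of all partial derivatives of $F$ with respect to the
variables, including $F$ itself.
The following bound is due to Bernardi and Ranestad \cite{BR}.
We include its short proof.

\begin{lemma}\label{lem_BR}
The cactus rank of $F\in S^dV_n$ is at most $\dim\Diff(F)$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dotsc,\xi_n$ be the basis of $V_n^*$ dual to the variables.
Define a functional $\lambda$ on $B:=\kk[\xi_2,\dotsc,\xi_n]$ by
$\lambda(\xi^{\alpha})=\xi_1^{d-|\alpha|}\xi^{\alpha}\hook F$ for
$|\alpha|\leqslant d$, and $\lambda(\xi^\alpha)=0$ for $|\alpha|>d$.
The ideal $J:=\{\Theta\in B\mid\Theta\hook F=0\}$ is homogeneous, so
$\lambda(J)=0$.
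Its colength is at most $\dim\Diff(F)$.
Let $R$ be the finite scheme defined by $J$ in the chart $\xi_1=1$ of $\PP V_n$.
If $\Theta\in S^dV_n^*$ vanishes on $R$, then $\Theta|_{\xi_1=1}\in J$, and so
$\Theta\hook F=\lambda(\Theta|_{\xi_1=1})=0$.
Thus $F$ lies in the linear span of $\nu_d(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cactus}]
We begin with the upper bounds.
For a form $f$ of degree $j$ we have
\[
  \dim\Diff(f)\leqslant\sum_{i=0}^j n^{\min(i,\,j-i)}
  \leqslant 2^j\,n^{\lfloor j/2\rfloor}.
\]
Moreover $\Diff(fg)\subset\Diff(f)\Diff(g)$ and
$\Diff(f+g)\subset\Diff(f)+\Diff(g)$.
By Proposition~\ref{prop_class_into_products}, every $F\in Y_n$ therefore
satisfies $\dim\Diff(F)\leqslant A_Y\,2^d\,n^a$.
The rank of $\Upsilon^{i,d-i}(F)$ is at most this number, and it is also at most
$n^{\min(i,\,d-i)}$.
Together with Lemma~\ref{lem_BR}, this gives the upper bounds in
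\ref{item_catalecticant} and~\ref{item_cactus}.

For the lower bound in~\ref{item_catalecticant}, we may assume by transposition
that $i\leqslant d/2$.
We may also assume $n\geqslant d$, since a non-zero form has non-zero
catalecticants.
Take $e\in\cT(Y)$ with $\sum_j\lfloor e_j/2\rfloor=a$.
There are integers $0\leqslant i_j\leqslant e_j$ such that
\[
  \sum_j i_j=i,\qquad \sum_j\min(i_j,\,e_j-i_j)=\min(i,a).
\]
Indeed, for $i\leqslant a$ take all $i_j\leqslant\lfloor e_j/2\rfloor$, and for
$a<i\leqslant d/2$ take all
$i_j\in\{\lfloor e_j/2\rfloor,\lceil e_j/2\rceil\}$.

Let $f_1,\dotsc,f_k$ be general forms of degrees $e_1,\dotsc,e_k$ in disjoint
sets of $m:=\lfloor n/d\rfloor$ variables.
The catalecticants of a general form have maximal rank \cite[Ch.~3]{IK}.
Because the variables are disjoint, the image of
$\Upsilon^{i,d-i}(f_1\dotsm f_k)$ contains the tensor product of the images of
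the maps $\Upsilon^{i_j,e_j-i_j}(f_j)$.
Its dimension is thus at least $m^{\min(i,a)}/d!$.
The product $f_1\dotsm f_k$ is a sum of $\kappa$ members of $Y_n$, so one of them
has a catalecticant of rank at least $m^{\min(i,a)}/(\kappa\,d!)$.
This proves~\ref{item_catalecticant}.

The rank of any catalecticant is a lower bound for the border cactus rank
\cite[Prop.~3.6]{BB}.
Since $a\leqslant\lfloor d/2\rfloor$, taking $i=\lfloor d/2\rfloor$ completes the
proof of~\ref{item_cactus}.
Item~\ref{item_Waring} is Theorem~\ref{thm_growth} together with the first row of
Example~\ref{ex_table}.

It remains to prove~\ref{item_quadratic}.
For $j\geqslant1$ we have
$\lfloor j/2\rfloor\leqslant j-1\leqslant2\lfloor j/2\rfloor$, which gives
$a\leqslant b\leqslant2a$.
The first of these inequalities is an equality exactly for $j\leqslant2$.
Hence $a=b$ if and only if some type attaining $b$ has all parts at most $2$.
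The types attaining $b$ are those with the least number of parts.
Finally, given $a\leqslant b\leqslant 2a$ with $a+b\leqslant d$, let $e$ have
$b-a$ parts equal to $3$, $2a-b$ parts equal to $2$, and $d-a-b$ parts equal
to $1$.
Refining a partition increases neither of the two sums, so $\Pi^e$ has the
exponents $a$ and $b$.
\end{proof}

\subsection{Relation to tensors}\label{sec_tensors}

A \emph{class of tensors} is a sequence of subsets $X_n\subset V_n^{\otimes d}$,
containing a non-zero tensor, which is stable under all maps
$\varphi_1\otimes\dotsb\otimes\varphi_d$ with $\varphi_j\colon V_n\to V_m$.
It is \emph{symmetric} if it is also stable under permutations of the factors.
Ranks are defined as for forms.
Tensor rank, slice rank and partition rank come from symmetric classes.

Let $\rho\colon V_n^{\otimes d}\to S^dV_n$ be the multiplication map.
A class of tensors $X$ contains all tensors of rank one, so
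$\rho(X):=(\rho(X_n))_n$ contains non-zero forms and is a class of forms.

\begin{corollary}\label{cor_tensors}
Let $X$ and $Y$ be classes of tensors of order $d$, with $X$ symmetric.
Then
\[
  \br_X(Y_n)\asymp\rr_X(Y_n)\asymp n^{\delta},
\]
where $\delta$ is the exponent of Theorem~\ref{thm_growth} for the classes
$\rho(X)$ and $\rho(Y)$.
\end{corollary}

\begin{proof}
As $\rho$ is linear, $\br_{\rho(X)}(\rho(Y_n))\leqslant\br_X(Y_n)$.
This gives the lower bound.

For the upper bound identify $V_{dn}$ with $V_n^{\oplus d}$, with inclusions
$\iota_j$ and projections $p_j$.
Define a linear map $\theta\colon S^dV_{dn}\to V_n^{\otimes d}$ by
\[
  \theta(v_1\dotsm v_d):=\sum_{w\in\mathfrak{S}_d}
     p_1(v_{w(1)})\otimes\dotsb\otimes p_d(v_{w(d)}).
\]
Since $X$ is symmetric, $\theta$ maps every element of $\rho(X_{dn})$ to a sum of
$d!$ elements of $X_n$.
For $T\in Y_n$ the form
$F:=\rho\bigl((\iota_1\otimes\dotsb\otimes\iota_d)T\bigr)$ lies in
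$\rho(Y_{dn})$, and $\theta(F)=T$.
Hence $\rr_X(T)\leqslant d!\,\rr_{\rho(X)}(F)=O\bigl((dn)^{\delta}\bigr)$.
\end{proof}

\begin{remark}
Without the symmetry of $X$ the problem becomes much harder.
Let $d=6$, let $Y$ consist of the products of three matrices placed on the pairs
of factors $12$, $34$, $56$, and let $X$ be defined in the same way by the pairs
$23$, $45$, $61$.
Then $\rr_X(Y_n)$ is the tensor rank of $n\times n$ matrix multiplication, whose
order of growth is unknown.
For forms this difficulty disappears, because every assignment $\pi$ that occurs
in the lower bound is also available for constructing a decomposition.
\end{remark}

\end{document}
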